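\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Vortex Sheet in Superfluid $^3$He-A:\\ Fast Response and Slow Annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vortex sheet of rotating $^3$He-A reacts to a change in the
rotation velocity $\Omega$ within seconds, but needs minutes to
settle. Both stages are analyzed here from the equation of motion of
its circulation quanta. At constant circulation the fast stage is a
uniform dilation. In a large container it changes the length of the
sheet as $\Omega^{-1/2}$, and thus overshoots the equilibrium law
$\Omega^{-1/3}$. To regain its equilibrium layer spacing $b$, the
double spiral has to change its twist. We prove that, for $N$ quanta
in a container of radius $R$, this takes a time at least of order
$N^2\propto R^4$, along every path on which the sheet does not touch
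itself. A continuum calculation attains this order and gives the
relaxation spectrum. Its longest time constant is
$0.34\,R^4/(\alpha_\parallel\Omega b^4)$, where $\alpha_\parallel$ is
the mobility along the sheet. Unlike the fast time constant, it grows
with $\Omega$.
\end{abstract}

\section{Rotating $^3$He-A}

In $^4$He-II and in $^3$He-B rotation is carried by separate vortex
lines, and a new rotation velocity is accommodated by a new density of
lines. In $^3$He-A the circulation quanta can also be bound to a
soliton wall, which then becomes a vortex sheet \cite{Parts}. In this
state two quantities have to be adjusted. One is the areal density
$n_v=2\Omega/\kappa$ of the quanta, where $\kappa=h/(2m_3)$. The other
is the distance $b$ between the layers of the folded sheet, which was
calculated by Landau and Lifshitz \cite{LL}. The lengths $n_v^{-1/2}$
and $b$ depend on $\Omega$ with different powers. Contraction or
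expansion alone therefore cannot lead from one equilibrium state to
another.

The length $L$ of the sheet can be followed with NMR. From such
measurements Blaauwgeers et al.\ \cite{Source,LT22} distinguished
three stages in the response of the equilibrium double spiral: a
change of density at a constant number $N$ of quanta in about 1\,s, a
change of $N$ in about 10\,s, and an annealing which lasts for
minutes. They explained the sign of the first stage with the
equilibrium relation $L\propto N\Omega^{-1/3}$ and described the last
stage qualitatively. Eltsov et al.\ \cite{Eltsov} later obtained the
relaxation time $(2\alpha\Omega)^{-1}$ of the mean vorticity from the
usual averaged equation \cite{Sonin}, estimated the anisotropy of the
mobility $\alpha$, and reproduced the measured step responses in
simulations. The subject is reviewed in Ref.~\cite{Volovik}. We know
of no analytic result for the amplitude of the fast stage or for the
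duration of the annealing. The slow mode of an array of vortex lines
\cite{Krusius} is no guide here, since it is governed by line tension
and pinning.

Here we derive both. The main result is the inequality
(\ref{main}), which limits the rate at which a sheet of any shape can
wind or unwind, and the bound $t\geq cN^2$ on the annealing time which
follows from it. Sections 3--5 contain proofs within the model of
Sect.~2. Section 6 is a leading-order continuum calculation, on which
the proofs do not depend.

\section{Free energy and motion of the sheet}

We use a chain model of the kind employed in simulations
\cite{Heinila,Eltsov}. The sheet is invariant along the rotation axis,
the normal component corotates with the container, and the anisotropy
of $\rho_s$ is neglected. The quanta are located at the complex
positions $z_1,\dots,z_N$ in the rotating frame, with $|z_j|<R$.
Consecutive quanta are joined by straight segments of soliton with
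tension $\sigma$, and the two end quanta are joined radially to the
wall. The total length is $L+2R$, where
\begin{equation}
L=\sum_{j=1}^{N-1}|z_{j+1}-z_j|-|z_1|-|z_N| .
\end{equation}
Up to a term which does not depend on the positions, the free energy
per unit height is
\begin{equation}
F=-\frac{\rho_s\kappa^2}{2\pi}\sum_{j<k}\ln|z_j-z_k|
  +\frac{\rho_s\kappa\Omega}{2}\sum_j|z_j|^2+\sigma L .
\label{F}
\end{equation}
Image forces, which vanish for an axially symmetric distribution of
vorticity, are omitted for the moment. They are restored, together
with changes in $N$, at the end of Sect.~5.

The force on a quantum is $-\nabla_jF=\rho_s\kappa f_j$, with
\begin{equation}
f_j=\frac{\kappa}{2\pi}\,\overline{C_j}-\Omega z_j-v_\sigma g_j ,
\qquad C_j=\sum_{k\neq j}\frac{1}{z_j-z_k} .
\label{force}
\end{equation}
Here $v_\sigma=\sigma/(\rho_s\kappa)$, and $g_j=\nabla_jL$ is the
difference of the unit vectors along the two segments which meet at
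$z_j$. Thus $|g_j|\leq2$. The direction $e_j$ of the sum of these unit
vectors defines the tangent of the sheet, so that $g_j\perp e_j$. The
equation of motion is
\begin{equation}
\dot z_j=\mathsf M_jf_j ,
\label{motion}
\end{equation}
where the symmetric matrix $\mathsf M_j$ has the eigenvalue
$\alpha_\parallel$ along $e_j$ and the eigenvalue
$\alpha_\perp\leq\alpha_\parallel$ across it. A dot between two
vectors denotes the real scalar product, and $\|u\|^2=\sum_j|u_j|^2$.
At constant $\Omega$ we have
$\dot F=-\rho_s\kappa\,f\cdot\mathsf Mf$ and
$\|\dot z\|^2\leq\alpha_\parallel f\cdot\mathsf Mf$. Consequently
\begin{equation}
Q\equiv\int_0^t\|\dot z\|^2\,dt\;\leq\;
\frac{\alpha_\parallel\,\Delta F}{\rho_s\kappa},
\qquad \Delta F=F(0)-F(t).
\label{Q}
\end{equation}

At large $N$ the quanta form a cluster of radius
$R_v=(\kappa N/2\pi\Omega)^{1/2}$. If $d$ is their distance along the
sheet, then $bd=\kappa/(2\Omega)$ and $L\simeq Nd$. For locally
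parallel layers the energy per quantum is, up to a constant and to
terms of order $\exp(-2\pi b/d)$,
\begin{equation}
E(d)=\sigma d+\frac{\rho_s\kappa^2}{24}\,\frac bd
     +\frac{\rho_s\kappa^2}{4\pi}\ln d .
\label{E}
\end{equation}
The second term is the counterflow energy density
$\rho_s\Omega^2b^2/6$ times the area $bd$. The third is the excess
energy of a row of point vortices over a smooth sheet. For $d\ll b$
the condition $E'=0$ gives the Landau--Lifshitz spacing
$b=(3\sigma/\rho_s\Omega^2)^{1/3}$, and with it
$L\propto N\Omega^{-1/3}$. Two other properties of this minimum will
be needed:
\begin{equation}
D=\frac{\alpha_\parallel d^2E''}{\rho_s\kappa}
 =\frac{\alpha_\parallel\Omega b^2}{2}\Bigl(1-\frac{d}{\pi b}\Bigr),
\qquad
S=-\frac{\partial\ln d}{\partial\ln\sigma}=\frac{\sigma}{dE''} .
\label{D}
\end{equation}
For $d\ll b$ one has $S=1/3$. In what follows, orders of magnitude
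refer to the limit $N\to\infty$ at fixed $\Omega$, $\sigma$,
mobilities and $R/R_v$.

\section{Fast response}

At constant $N$ the dilation of the cluster can be separated exactly
from the rest of the motion. Let the drive $\Omega(t)$ start from the
value $\Omega_0$. We write $z_j=a(t)\zeta_j$ and $dt'=dt/a^2$, where
\begin{equation}
\frac{d(a^2)}{dt}=2\alpha_\perp(\Omega_0-\Omega a^2),\qquad a(0)=1 .
\label{a}
\end{equation}
For the mean vorticity $2\Omega_0/a^2$, this is the averaged equation
of Refs.~\cite{Sonin,Eltsov}. Similar changes of variables are
familiar from trapped condensates \cite{Castin} and from freely
expanding vortex clusters \cite{Neely}. The three terms in
Eq.~(\ref{force}) are homogeneous of degrees $-1$, $1$ and $0$, so that
\[
a\,f_j(a\zeta;\Omega,\sigma)
 =f_j(\zeta;\Omega_0,a\sigma)+(\Omega_0-\Omega a^2)\,\zeta_j .
\]
Inserting this in Eq.~(\ref{motion}) and using Eq.~(\ref{a}), we find
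\begin{equation}
\mathsf M_j^{-1}\frac{d\zeta_j}{dt'}=f_j(\zeta;\Omega_0,a\sigma)+q_j ,
\qquad
q_j=a\dot a\,\Bigl(\frac1{\alpha_\perp}-\frac1{\alpha_\parallel}\Bigr)
    (e_j\cdot\zeta_j)\,e_j .
\label{scaled}
\end{equation}
The term $q_j$ vanishes for isotropic friction, and also wherever the
sheet runs azimuthally. Apart from it, \emph{a time-dependent rotation
is equivalent to a dilation combined with a time-dependent tension
$a\sigma$ at fixed rotation.}

This fixes the amplitude of the fast stage. Take any stable
equilibrium with $L>0$ and apply a small step $\delta\Omega$. To first
order in the step, and at all times,
\begin{equation}
\frac{\delta L}{L}=-\frac{\delta\Omega}{2\Omega}
  \bigl[\,1-\exp(-t/\tau_1)+X(t)\bigr],
\qquad \tau_1=\frac1{2\alpha_\perp\Omega},
\label{fast}
\end{equation}
where the remainder obeys
\begin{equation}
|X(t)|\leq\alpha_\perp v_\sigma\frac LN\,\mathcal K^2\,t
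 +\frac{\alpha_\parallel-\alpha_\perp}
       {\sqrt{\alpha_\parallel\alpha_\perp}}\;\mathcal K\lambda .
\label{X}
\end{equation}
Here $\mathcal K=\sqrt N\,\|g\|/L$ is the rms curvature of the
equilibrium sheet, and $\lambda$ is the rms value of $e_j\cdot z_j$.

To see this, note that Eq.~(\ref{a}) gives
$\delta a=-(\delta\Omega/2\Omega)[1-\exp(-t/\tau_1)]$. Since $L$ is
homogeneous of degree one, $\delta L=L\,\delta a+g\cdot u$, where $u$
is the displacement of $\zeta$ from equilibrium. It satisfies
\[
\mathsf M^{-1}\dot u+\mathsf Hu=-v_\sigma\,\delta a\;g+q ,
\qquad u(0)=0,
\]
where $\rho_s\kappa\mathsf H$ is the Hessian of $F$, which is
nonnegative. We multiply by $u$ and set
$\|u\|_*^2=u\cdot\mathsf M^{-1}u$. Since $g$ is normal to the sheet
and $q$ is tangential, the Schwarz inequality gives
\[
\frac{d\|u\|_*}{dt}\leq\sqrt{\alpha_\perp}\,v_\sigma|\delta a|\,\|g\|
   +\sqrt{\alpha_\parallel}\,\|q\| ,
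\qquad
|g\cdot u|\leq\sqrt{\alpha_\perp}\,\|g\|\,\|u\|_* .
\]
Now $\|q\|=|\dot a|\,(\alpha_\perp^{-1}-\alpha_\parallel^{-1})
\sqrt N\lambda$, and both $|\delta a|$ and $\int|\dot a|\,dt$ are at
most $|\delta\Omega|/(2\Omega)$. Integration yields Eq.~(\ref{X}).

For an Archimedean double spiral $\lambda$ is of order $b$. Its
curvature at radius $r\gg b$ is $1/r$, so that $\mathcal K^2$ is of
order $R_v^{-2}\ln(R_v/b)$. With the Landau--Lifshitz spacing the
first term in Eq.~(\ref{X}) equals $(\mathcal Kb)^2\,t/(12\tau_1)$.
Hence $X$ tends to zero in a large container throughout the interval
$t\ll\tau_1N/\ln N$. The fast stage therefore ends on a plateau with
$\delta\ln L/\delta\ln\Omega=-1/2$. The equilibrium value $-1/3$
correctly predicts the sign of this signal, but the amplitude is
larger by the factor $3/2$. The spiral is left with the wrong layer
spacing.

\section{Twist of the sheet}

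To follow the subsequent evolution we need a measure of winding which
is defined for every shape. Let $B$ be a set of consecutive quanta,
and let the piece of sheet $z(s)$ which joins them not touch itself.
The chord $z(s')-z(s)$ is then nonzero for $s<s'$, and the pairs
$s<s'$ form a simply connected set. The angle
$\varphi(s,s')=\arg[z(s')-z(s)]$ thus has a continuous branch, unique
up to a common multiple of $2\pi$. For a subset $A\subseteq B$ with
$N_A\geq2$ members, let $\Phi_A$ be the average of $\varphi$ over all
pairs of quanta in $A$. We call
\begin{equation}
T=\Phi_B-\Phi_A
\end{equation}
the twist. It does not depend on the branch, and it is unchanged by
rotations and dilations.

The mean mutual winding of pairs of points is known in the theory of
area-preserving maps as the Calabi invariant \cite{Ghys}. It has been
used there to bound the length of incompressible flows from below
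\cite{Eliashberg,Lagrange}. The motion of the quanta is not
incompressible, and they lie on a curve, so those estimates do not
apply. They are replaced by the following one.

\emph{If the piece $B$ does not touch itself between the times $0$ and
$t$, then}
\begin{equation}
|T(t)-T(0)|\leq\frac{2\pi c_{AB}}{\kappa}
 \Bigl(\frac{Q}{\alpha_\perp}+U\sqrt{NQ\,t}\Bigr),
\label{main}
\end{equation}
\emph{where $Q$ is defined in Eq.~(\ref{Q}) and}
\[
U=\Omega R+2v_\sigma,\qquad
c_{AB}=\frac{2}{N_A(N_A-1)}+\frac{2}{N_B(N_B-1)} .
\]
Nothing is assumed about the intermediate shapes, their symmetry or
the density of the quanta.

The proof has three steps. First, in the absence of contact the branch
of $\varphi$ can be chosen continuous in time. For a pair of quanta
its rate of change is
$\mathrm{Im}\,[(\dot z_k-\dot z_j)/(z_k-z_j)]$. Summation over the
pairs gives
\begin{equation}
\dot\Phi_A=\frac{2}{N_A(N_A-1)}\;\mathrm{Im}\sum_{j\in A}\dot z_j
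 \sum_{k\in A,\,k\neq j}\frac1{z_j-z_k} .
\label{Phidot}
\end{equation}

Second, the inner sum, which represents the flow induced by the subset
$A$ alone, has to be controlled. For weights $h_j\geq0$ we define
\[
G[h]=\sum_jh_j\,\Bigl|\sum_{k\neq j}\frac{h_k}{z_j-z_k}\Bigr|^2 .
\]
When the square is expanded, three distinct points which form a
triangle with sides $l_1,l_2,l_3$ contribute the product of their
weights times
\[
\frac{l_2^2+l_3^2-l_1^2}{l_2^2l_3^2}
+\frac{l_3^2+l_1^2-l_2^2}{l_3^2l_1^2}
+\frac{l_1^2+l_2^2-l_3^2}{l_1^2l_2^2}
=\Bigl(\frac{4\times\text{area}}{l_1l_2l_3}\Bigr)^2 .
\]
The left side follows from the law of cosines and the right side from
Heron's formula. This is Melnikov's identity \cite{Melnikov}. The
remaining terms are $h_jh_k^2/|z_j-z_k|^2$. All coefficients are
nonnegative, and so $G$ is a nondecreasing function of each weight.
With $1_A$ the indicator of $A$, this means that
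$G[1_A]\leq G[1]=\|C\|^2$, and likewise for $B$. The Schwarz
inequality applied to Eq.~(\ref{Phidot}) now gives
\begin{equation}
|\dot T|\leq c_{AB}\,\|\dot z\|\,\|C\| .
\label{Tdot}
\end{equation}

Third, the flow induced by all quanta together is limited by the force
balance. From Eqs.~(\ref{force}) and (\ref{motion}), with $|z_j|<R$
and $|g_j|\leq2$, we obtain
\begin{equation}
\frac{\kappa}{2\pi}\|C\|\leq\frac{\|\dot z\|}{\alpha_\perp}+U\sqrt N .
\label{C}
\end{equation}
We insert this in Eq.~(\ref{Tdot}), integrate over time and use
$\int_0^t\|\dot z\|\,dt\leq\sqrt{Qt}$. The result is Eq.~(\ref{main}).

The mobilities entered Eqs.~(\ref{Q}) and (\ref{main}) only through
the inequalities $|\mathsf M_jf|\geq\alpha_\perp|f|$ and
$|\mathsf M_jf|^2\leq\alpha_\parallel f\cdot\mathsf M_jf$. They may
therefore depend on the local structure of the sheet and include a
reactive part, as long as two such constants exist.

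\section{Annealing time}

By a double spiral of spacing $b$ we mean a sheet of length $O(N)$
with two properties. (a) It is symmetric under a rotation by $\pi$,
the radius $r$ increases along each arm, and the polar angle of an arm
is $\Theta=\pi r/b+O(1)$. (b) It fills the cluster evenly: the
distances between quanta are bounded from below, and the disc of
radius $R_v$ can be divided into $N$ cells of equal area, each within
a bounded distance of its own quantum. The result is then the
following.

\emph{At constant $\Omega$, let the sheet be a double spiral at time
$0$ and again at time $t$, with two fixed, different spacings. If it
has not touched itself in between, then}
\begin{equation}
t\geq cN^2
\label{N2}
\end{equation}
\emph{for all large $N$, where $c>0$ does not depend on $N$.}

We first calculate the twist. Let $s$ be measured from the center, so
that $z(-s)=-z(s)$, and let $s_*=\max(|s|,|s'|)$. By property (a),
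$z(s')-z(s)=z(s_*)(1-w)$, where $w$ is continuous and either $|w|<1$
or $w=-1$. Thus $\varphi$ differs from $\Theta(s_*)$ by less than
$\pi/2$. For two points distributed uniformly over a disc, the larger
of the two radii is on average $4/5$ of the radius of the disc. We
take for $B$ the whole chain and for $A$ its middle half, which by (b)
fills the radius $R_v/\sqrt2+O(1)$. This gives
\begin{equation}
T=\frac{4\pi}{5}\Bigl(1-\frac1{\sqrt2}\Bigr)\frac{R_v}{b}+O(1),
\qquad c_{AB}\simeq\frac{10}{N^2} .
\label{Tspiral}
\end{equation}
The twists of the two spirals therefore differ by an amount of order
$\sqrt N$.

Next we show that $\Delta F=O(N)$, by the usual smearing argument for
Coulomb systems. Spread each quantum over a disc of fixed radius, so
small that the discs are disjoint in the initial state. Let $F_c[n]$
be the first two terms of Eq.~(\ref{F}), written as integrals over the
resulting density $n$. Smearing cannot raise the energy of a pair, and
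leaves it unchanged for disjoint discs. The self-energy and the shift
of the second term are the same in all configurations. At given $N$
the minimum of $F_c$ is reached for the uniform density $n_0$ in the
disc of radius $R_v$. Hence
\[
\Delta F\leq F_c[n]-F_c[n_0]+\sigma\,[L(0)+2R],
\]
with $n$ the initial density. The difference $F_c[n]-F_c[n_0]$
consists of two parts. One is the potential energy of the vorticity
outside the radius $R_v$, relative to the constant potential inside.
It is $O(N)$, since this vorticity lies within a bounded distance of
the edge. The other is the kinetic energy of the flow with vorticity
$\kappa(n-n_0)$. By (b) we can write $n-n_0=\nabla\cdot\mathbf P$,
where $\mathbf P$ is a sum of $N$ fields, each of bounded square
integral and confined to a bounded neighborhood of one quantum. The
kinetic energy is at most
$\frac12\rho_s\kappa^2\int|\mathbf P|^2=O(N)$, as required.

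Equation (\ref{Q}) now gives $Q=O(N)$. Since $U=O(\sqrt N)$, the
inequality (\ref{main}) becomes
\begin{equation}
|T(t)-T(0)|\leq\mathrm{const}\times\bigl(N^{-1}+\sqrt{t/N}\,\bigr),
\label{Tgrowth}
\end{equation}
and a change of order $\sqrt N$ requires $t\geq cN^2$. This proves
Eq.~(\ref{N2}).

The constant can be made explicit if the energies of the two end
states are evaluated with Eq.~(\ref{E}). Suppose that the distance
between the quanta deviates initially from equilibrium by a small
fraction $\epsilon$, and that a share $\eta$ of this deviation has
disappeared at time $t$. Then
$\Delta F=\frac12Nd^2E''\epsilon^2\eta(2-\eta)$, so that
$Q\leq\frac12ND\epsilon^2\eta(2-\eta)$. Because $1/b\propto d$, the
twist (\ref{Tspiral}) has changed by the fraction $\eta\epsilon$. The
small parameter $\epsilon$ cancels from Eq.~(\ref{main}), and to
leading order
\begin{equation}
t\;\geq\;\Bigl[\frac{4(\sqrt2-1)}{25}\Bigr]^2\frac{\eta}{2-\eta}\,
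\frac{R_v^2}{R^2}\;\tau_D ,
\qquad \tau_D=\frac{L^2}{4D} .
\label{explicit}
\end{equation}
The numerical factor is about $1/228$. The use of Eq.~(\ref{E}) is
confined to the end states, and the path between them remains
arbitrary.

So far the clock was started from an evenly filled state. A step in
$\Omega$, however, releases an energy of order $N^2$, and one might
suspect that part of it could rewind the spiral quickly. For isotropic
friction this is excluded for steps of any size: \emph{the bound
(\ref{Tgrowth}) also holds when the time is counted from a step
$\Omega_0\to\Omega_1$ applied to a double spiral.}

Indeed, with $\alpha_\parallel=\alpha_\perp=\alpha$ we have $q=0$ in
Eq.~(\ref{scaled}). The scale factor $a$ moves monotonically and
exponentially from 1 to $a_1=(\Omega_0/\Omega_1)^{1/2}$. The twist of
$\zeta$ equals that of $z$, and the proof of Eq.~(\ref{main}) applies
to $\zeta(t')$ with $U=\Omega_0R/\min a+2v_\sigma\max a$. Let $F_1$ be
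the energy (\ref{F}) of $\zeta$ at the rotation $\Omega_0$ and the
tension $a_1\sigma$. The force differs from that derived from $F_1$ by
$-(a-a_1)v_\sigma g$. Multiplication of Eq.~(\ref{scaled}) by
$d\zeta/dt'$ therefore gives
\[
\frac Q\alpha=\frac{\Delta F_1}{\rho_s\kappa}
 -v_\sigma\!\int(a-a_1)\,g\cdot\frac{d\zeta}{dt'}\,dt' ,
\]
where $Q$ now refers to $\zeta(t')$. With the Schwarz inequality and
$\|g\|^2\leq4N$ we obtain
\[
Q\leq\frac{2\alpha\,\Delta F_1}{\rho_s\kappa}
 +4N\alpha^2v_\sigma^2\int_0^\infty\Bigl(1-\frac{a_1}{a}\Bigr)^2dt .
\]
The integral is finite, and the smearing argument bounds $\Delta F_1$
from above by $O(N)$, whatever the final shape. Thus $Q=O(N)$, and
Eq.~(\ref{Tgrowth}) follows because $t'\leq t/\min a^2$. The
Landau--Lifshitz twist is proportional to
$R_v/b\propto\sqrt N\,\Omega^{1/6}$. The new equilibrium spiral can
therefore not be reached before a time of order $N^2$.

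Finally we restore the wall, at constant $\Omega$ and with anisotropic
friction. The images add to $C_j$ the term
$I_j=-\sum_k(z_j-R^2/\overline{z_k})^{-1}$, and $F$ includes their
energy. We also let quanta enter and leave at the wall, and let the
sheet reconnect outside the piece $B$, provided that these events do
not raise $F$. Then Eq.~(\ref{Q}) is still valid, and $N$ denotes the
largest number of quanta present. \emph{If the quanta of $B$ stay at
least a distance $r_w$ from the wall, Eq.~(\ref{main}) holds with}
\begin{equation}
U=\Omega R+2v_\sigma+\frac{\kappa N}{\pi r_w} .
\end{equation}

To show this, choose $h_j=\min\{1,(R-|z_j|)/r_w\}$. Then
$G[1_A]\leq G[1_B]\leq G[h]$. The images lie outside the container, so
that $h_j|I_j|\leq N/r_w$. Moreover $|h_j-h_k|\leq|z_j-z_k|/r_w$. It
follows that
\[
\Bigl|\sum_{k\neq j}\frac{h_k}{z_j-z_k}\Bigr|
\leq h_j|C_j|+\frac N{r_w}\leq|C_j+I_j|+\frac{2N}{r_w} .
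\]
The force balance (\ref{C}) now holds for $C+I$. Using it to bound
$\sqrt{G[h]}$, which takes the place of $\|C\|$ in Eq.~(\ref{Tdot}),
we get the stated value of $U$. Let $B$ and $A$ be central pieces
which hold different fixed fractions of the quanta, and let $r_w$ be a
fixed fraction of $R$. Whenever $\Delta F=O(N)$, we recover
Eq.~(\ref{Tgrowth}). The exchange of circulation with the wall thus
does not remove the $N^2$ law for the interior of the spiral.

\section{Relaxation spectrum}

A lower bound does not tell how the annealing proceeds. For this we
return to constant $N$ and use a continuum approximation for
$R_v\gg b$. After the fast stage the density is taken to be uniform.
Each quantum then keeps its radius, and the spiral evolves by a
differential rotation $\Theta(x,t)$, where $x=r^2/R_v^2$. Each arm has
$Nx/2$ quanta inside the radius $r$, and so
\[
d=\frac{2R_v}{N}\sqrt x\;\partial_x\Theta .
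\]
The motion is along the sheet to leading order. The energy is
$N\int_0^1E(d)\,dx$ and the dissipation function is
$(\rho_s\kappa N/2\alpha_\parallel)\int_0^1R_v^2\,x\,\dot\Theta^2dx$.
Their variation gives
\begin{equation}
\frac{\rho_s\kappa R_v}{\alpha_\parallel}\,x\,\dot\Theta
 =\frac2N\,\partial_x\bigl[\sqrt x\,E'(d)\bigr],
\qquad E'(d)\big|_{x=1}=0 .
\end{equation}
The boundary condition expresses that the radial connections to the
wall exert no torque. The equilibrium solution, with constant $d$, is
the Archimedean spiral $\Theta\propto\sqrt x$. A small deviation
$\vartheta$ from it obeys
\begin{equation}
\tau_D\,\dot\vartheta=\frac1x\,\partial_x(x\,\partial_x\vartheta),
\qquad\partial_x\vartheta\big|_{x=1}=0 ,
\end{equation}
with the same $\tau_D$ as in Eq.~(\ref{explicit}). This is a radial
heat equation in a variable proportional to the arc length. Its
decaying modes are $J_0(\beta_nx)$, with the time constants
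$\tau_D/\beta_n^2$, where $\beta_n$ are the positive zeros of $J_1$.
The annealing time is the longest of these. With $\beta_1=3.832$ and
$d\ll b$,
\begin{equation}
\tau_a=\frac{\tau_D}{\beta_1^2}
 =\frac{\pi^2}{2\beta_1^2}\,\frac{R_v^4}{\alpha_\parallel\Omega b^4}
 \approx0.34\,\frac{R_v^4}{\alpha_\parallel\Omega b^4} .
\label{taua}
\end{equation}
For $R_v\approx R$ and $\eta=1$, the bound (\ref{explicit}) is about
$\tau_a/16$ and has the same dependence on all parameters.

The amplitudes follow from Eq.~(\ref{scaled}), according to which the
drive acts on the spiral as a change $\sigma\,\delta a$ of the
tension. After a step in the tension, $d$ deviates uniformly from its
new equilibrium value, so that
$\partial_x\vartheta\propto x^{-1/2}$. The excess length is
proportional to $\int_0^1\sqrt x\,\partial_x\vartheta\,dx$. Expansion
of $x^{-1/2}$ in the functions $J_1(\beta_nx)$, which are orthogonal
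with the weight $x$, assigns to mode $n$ the share
\[
w_n=\frac{2}{J_0(\beta_n)^2}
 \Bigl[\int_0^1\sqrt x\,J_1(\beta_nx)\,dx\Bigr]^2 .
\]
Parseval's relation gives $\sum_nw_n=1$, and the power series of $J_1$
gives $w_1\approx0.76$. The response to a modulation
$\delta\Omega\propto\exp(i\omega t)$ is therefore
\begin{equation}
\frac{\delta L/L}{\delta\Omega/\Omega}
=-\frac{1}{2(1+i\omega\tau_1)}
 \Bigl[1-S\sum_n\frac{w_n}{1+i\omega\tau_D/\beta_n^2}\Bigr] .
\label{chi}
\end{equation}
With $S=1/3$ it equals $-1/3$ at zero frequency, and approaches $-1/2$
for $\tau_a^{-1}\ll\omega\ll\tau_1^{-1}$. Three quarters of the
overshoot decay with the single time constant $\tau_a$.

For the cylinder of Ref.~\cite{Eltsov} at 1\,rad/s, the values quoted
there are $\pi R/b\approx20$ and $\alpha_\parallel/\alpha_\perp\sim16$.
They give
\[
\frac{\tau_a}{\tau_1}=\frac{\pi^2}{\beta_1^2}\,
\frac{\alpha_\perp}{\alpha_\parallel}\Bigl(\frac Rb\Bigr)^4\sim70 .
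\]
A fast stage of one or a few seconds thus implies an annealing time of
one or a few minutes, as observed \cite{Source}. This is only an
order-of-magnitude comparison, since the cylinder holds about six
layers per radius. The continuum calculation omits the interaction
between the central fold and the connection lines, as well as the
commensurability of adjacent layers. Such terms can alter the
constants or pin the spiral. They are contained in the energy
(\ref{F}), and so they cannot violate the inequality (\ref{main}).

\section{Summary and future work}

The fast and slow responses of the vortex sheet are separated by a
factor which grows as the fourth power of the number of layers. The
fast response is a dilation, which restores the density of the quanta
but leaves the twist of the spiral unchanged. The remaining free
energy is only of order $N$, while the twist that has to be changed is
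of order $\sqrt N$. The inequality (\ref{main}) then forces the
annealing time to be at least of order $N^2$.

Two predictions can be tested with NMR. At constant $N$ in a wide
cylinder, the step response should overshoot its final value by about
one half. The annealing time should scale as
$R^4\Omega^{5/3}/\alpha_\parallel$. With the estimate
$\alpha_\parallel\propto d$ of Ref.~\cite{Eltsov} this becomes
$R^4\Omega^2$, so that the annealing slows down at higher rotation.

The bound concerns the return to the double spiral. A sheet may also
gain length by corrugation at constant twist, or it may be cut at the
wall into several pieces. Both processes occur in simulations with
rapid drives \cite{Eltsov}, and neither is excluded here. We have not
calculated the critical velocity at the connection lines, or the
duration of the intermediate stage in which $N$ changes. It also
remains open whether an upper bound of order $N^2$ holds for the
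discrete chain, or whether a sufficiently large spiral becomes pinned
before it has annealed.

\end{document}
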